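\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\rd}{{\mathbb{R}^3}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\e}{\varepsilon}
\newcommand{\tu}{{\tilde u}}
\newcommand{\tth}{{\tilde\theta}}
\newcommand{\tG}{{\tilde\Gamma}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Stability of singular Boltzmann equations by duality]
{A short proof of Wasserstein stability for the homogeneous Boltzmann equation
with a strong angular singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short deterministic proof of the inequality of Fournier and Gu\'erin,
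which controls the quadratic Wasserstein distance between two weak solutions of the
spatially homogeneous Boltzmann equation without cutoff, for soft and very soft potentials.
The constant is explicit, and the solutions need not have densities.

We test the two equations against Kantorovich potentials for a truncated quadratic cost,
following a scheme used by Fournier and Mouhot for moderate angular singularities.
These potentials are Lipschitz and semiconcave, and this one-sided regularity
is enough to discard the grazing collisions. No stochastic process or auxiliary
evolution equation is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Boltzmann equation}
The velocity distribution $f_t$ of a dilute gas whose state does not depend on position
evolves according to
\begin{equation}\label{be}
\partial_t f_t(v)=\int_{\rd}dv_*\int_{\mathbb S^2}d\sigma\,B(|v-v_*|,\theta)
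\big[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)\big].
\end{equation}
Here $v'$ and $v'_*$ are the two points $\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, and
$\theta\in[0,\pi]$ is the angle between $v-v_*$ and $\sigma$. The mass is normalized to $1$.

\subsection{Assumptions on the collision kernel}
Our hypotheses are those of Fournier and Gu\'erin \cite{FG}. First, there are measurable functions
$\Phi:(0,\infty)\to[0,\infty)$ and $\beta:(0,\pi]\to(0,\infty)$ such that
\begin{gather}
B(x,\theta)\sin\theta=\Phi(x)\beta(\theta),\tag{\bf A1}\\
\int_0^\pi\beta(\theta)\,d\theta=\infty,\qquad
\kappa_1:=\int_0^\pi\theta^2\beta(\theta)\,d\theta<\infty.\tag{\bf A2}
\end{gather}
A collision with $v=v_*$ has no effect, so we may set $\Phi(0)=0$.
Let $G:[0,\infty)\to(0,\pi]$ be the inverse of $\theta\mapsto\int_\theta^\pi\beta$, and put $G(\infty)=0$.
We require that, for all $a,b\ge0$,
\begin{equation}
\int_0^\infty\big(G(z/a)-G(z/b)\big)^2dz\le\kappa_2\frac{(a-b)^2}{a+b},\tag{\bf A3}
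\end{equation}
where $0/0$ is read as $0$. (The case $ab=0$ follows from the others by Fatou's lemma.)
The last hypothesis is that for some $\gamma\in(-3,0]$ and all $x,y>0$, with $m=\min(x,y)$,
\begin{multline}
m^2\,\frac{(\Phi(x)-\Phi(y))^2}{\Phi(x)+\Phi(y)}+(x-y)^2\big(\Phi(x)+\Phi(y)\big)
+m\,|x-y|\,|\Phi(x)-\Phi(y)|\\
\le\kappa_3(x-y)^2(x^\gamma+y^\gamma).\tag{{\bf A4}$(\gamma)$}
\end{multline}
In \cite{FG} the right-hand side is $(x-y)^2(\Psi(x)+\Psi(y))$ for some
$\Psi(x)\le\kappa_3x^\gamma$, which is equivalent. The main example is $\Phi(x)=x^\gamma$
with $\beta(\theta)$ comparable to $\theta^{-1-\nu}$, $\nu\in(0,2)$; see \cite[Lemma 1.1]{FG}.

\subsection{Goals, earlier results and difficulties}
For Maxwell molecules, that is for constant $\Phi$, Tanaka \cite{T} showed that the
quadratic Wasserstein distance $W_2$ between two solutions does not increase;
see also Toscani--Villani \cite{TV} for uniqueness in this case.
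For non-constant $\Phi$, stability estimates were obtained by Desvillettes--Mouhot \cite{DM} and
Fournier--Mouhot \cite{FM} under the restriction $\int_0^\pi\theta\beta(\theta)d\theta<\infty$,
which excludes very soft potentials.

Fournier and Gu\'erin \cite[Theorem 1.3]{FG} removed this restriction by proving a stability
inequality in $W_2$. Their argument couples two Poisson-driven processes. Much of the work
goes into showing that a given weak solution is the law of such a process. This involves a
martingale problem, solved by Picard iteration and shown to be well posed, and a uniqueness
theorem of Bhatt--Karandikar \cite{BK} for the associated forward equation. They also need
a measurable selection of optimal plans and moment estimates that depend on the range of $\gamma$.
They mention that they did not find an analytic version of their proof.

The later $W_2$ estimates for non-constant $\Phi$ that we know of, such as those of
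Fournier--Mischler \cite{FMi} and Xu \cite{X}, are also probabilistic.
Fournier--Perthame \cite{FP} describe informally a PDE version of Tanaka's coupling,
in which one solves an equation in doubled variables and must then identify its marginals.
Alfonsi--Corbetta--Jourdain \cite{ACJ} differentiate Wasserstein distances by means of
Kantorovich potentials, for jump processes of bounded intensity. Energy methods give uniqueness
in other classes; see Dong--Guo--Ji \cite{DGJ}, who still rely on \cite{FG} for part of the range of $\gamma$.

Our goal is to derive the inequality of \cite{FG} directly from the weak formulation.
The closest earlier argument is that of Fournier--Mouhot \cite[Section 3]{FM} for the distance $W_1$.
From it we take the idea of fixing a test function that need not be optimal, charging its
duality gap to the non-grazing collisions, and absorbing that gap with an integrating factor.
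Their test functions are only Lipschitz, so a collision of angle $\theta$ costs $O(\theta)$.
This is the source of their restriction on $\beta$.

What we add is the observation that only an \emph{upper} bound on the effect of grazing collisions
is needed. For the cost $\min(|v-w|^2,R^2)$, the test functions can be taken both Lipschitz and
semiconcave, and then this upper bound is $O(\theta^2)$, uniformly over the test functions.
Treating small jumps by one-sided second-order bounds and large jumps by a coupling is
familiar from viscosity solutions of nonlocal equations; see e.g.\ \cite{GMS}.

Two further ingredients are borrowed. The change of variables \eqref{cv} is the one used in \cite{FG}.
The coupling of two collisions in Lemma \ref{coll}(i) goes back to Tanaka; see \cite{BC,R} for equal
deviation angles. For unequal angles, our estimate is essentially a symmetrized form of a computation in \cite{FMi}.
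Both ingredients are justified below, and the only result we quote without proof is Kantorovich duality.

\subsection{Notation}
Let $\cP_2$ be the set of probability measures $f$ on $\rd$ with $m_2(f):=\int|v|^2f(dv)<\infty$.
For a finite nonnegative measure $f$, set
\[
J_\gamma(f)=\sup_{v\in\rd}\int_\rd|v-v_*|^\gamma f(dv_*).
\]
A measurable family $(f_t)_{t\in[0,T]}$ of probability measures belongs to $L^\infty([0,T],\cP_2)$
if $\sup_tm_2(f_t)<\infty$, and to $L^1([0,T],\cJ_\gamma)$ if $\int_0^TJ_\gamma(f_t)dt<\infty$.
We write $C^2_\infty$ for the $C^2$ functions on $\rd$ with bounded Hessian.
We use the conventions $0^0=1$, $0^\gamma=\infty$ for $\gamma<0$, and $0\cdot\infty=0$.

\subsection{Weak solutions}
Fix $v,v_*\in\rd$ and $\theta\in[0,\pi]$, and let $u=v-v_*$. For $\Gamma$ on the circle
$\{\Gamma\cdot u=0,\ |\Gamma|=|u|\}$, put
\begin{equation}\label{vp}
u'=u\cos\theta+\Gamma\sin\theta,\qquad v'=\frac{v+v_*+u'}2,\qquad v'_*=\frac{v+v_*-u'}2.
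\end{equation}
Denote by $\langle\cdot\rangle$ the uniform average over this circle, and set
\begin{gather*}
L_\theta\phi(v,v_*)=\big\langle\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*)\big\rangle,\\
\cA\phi(v,v_*)=\pi\,\Phi(|u|)\int_0^\pi L_\theta\phi(v,v_*)\,\beta(\theta)\,d\theta.
\end{gather*}
The jump $a=v'-v=v_*-v'_*$ satisfies
\begin{equation}\label{jump}
\langle a\rangle=-u\sin^2(\theta/2),\qquad|a|^2=|u|^2\sin^2(\theta/2).
\end{equation}
Taylor's formula thus gives $|L_\theta\phi(v,v_*)|\le\|\nabla^2\phi\|_\infty\theta^2|u|^2$,
so all the integrals in the following definition converge absolutely. It is the definition used in \cite{FG}.

\begin{defin}
A family $(f_t)\in L^\infty([0,T],\cP_2)$ is a weak solution of \eqref{be} if
$\int_0^T\!\iint\Phi(|v-v_*|)|v-v_*|^2f_t(dv)f_t(dv_*)\,dt<\infty$ and, for all
$\phi\in C^2_\infty$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\int\phi\,df_t=\int\phi\,df_0+\int_0^t\!\iint\cA\phi(v,v_*)\,f_s(dv)f_s(dv_*)\,ds.
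\end{equation}
\end{defin}

\subsection{The distance}
For $f,g\in\cP_2$, let $\cH(f,g)$ be the set of probability measures on $\rd\times\rd$
with marginals $f$ and $g$. Then
\[
W_2^2(f,g)=\inf_{Q\in\cH(f,g)}\int|v-w|^2\,Q(dv,dw).
\]
We use Kantorovich duality in the following form \cite[Theorem 1.3]{V}.
If $c\ge0$ is bounded and continuous on $\rd\times\rd$, then $\int c\,dQ$ attains its minimum on $\cH(f,g)$.
This minimum equals the supremum of $\int\phi\,df+\int\psi\,dg$ over all bounded continuous $\phi,\psi$
such that $\phi(v)+\psi(w)\le c(v,w)$ for all $v,w$.

\subsection{The main results}

\begin{theo}\label{main}
Assume {\bf (A1-A2-A3-A4$(\gamma)$)} with $\gamma\in(-3,0]$. Let $(f_t)$ and $(g_t)$ be weak solutions of
\eqref{be} in $L^\infty([0,T],\cP_2)\cap L^1([0,T],\cJ_\gamma)$. Then for every $t\in[0,T]$,
\[
W_2(f_t,g_t)\le W_2(f_0,g_0)\exp\Big(\pi\kappa_2\kappa_3\int_0^t\big[J_\gamma(f_s)+J_\gamma(g_s)\big]ds\Big).
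\]
\end{theo}

Since $J_\gamma(f_s)+J_\gamma(g_s)\le2J_\gamma(f_s+g_s)$, this contains \cite[Theorem 1.3]{FG},
with $K=2\pi\kappa_2\kappa_3$. The hypothesis made there that one of the solutions has a density is not needed.

As consequences we recover the uniqueness statements of \cite{FG} and Tanaka's theorem.
We do not revisit the existence of solutions.

\begin{cor}\label{appl}
Assume {\bf (A1-A2)}, and let $(f_t)$, $(g_t)$ be weak solutions on $[0,T]$.

(i) Under {\bf (A3-A4$(0)$)}, we have $W_2(f_t,g_t)\le W_2(f_0,g_0)e^{2\pi\kappa_2\kappa_3t}$.

(ii) Under {\bf (A3-A4$(\gamma)$)}, if both solutions lie in $L^1([0,T],L^p(\rd))$ with $p>3/(3+\gamma)$, then
for some $K_p$ depending only on $p,\gamma,\kappa_2,\kappa_3$,
\[
W_2(f_t,g_t)\le W_2(f_0,g_0)\exp\Big(K_p\int_0^t\big[1+\|f_s\|_{L^p}+\|g_s\|_{L^p}\big]ds\Big).
\]

(iii) If $\Phi$ is constant on $(0,\infty)$, then $W_2(f_t,g_t)\le W_2(f_0,g_0)$.
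\end{cor}

Section \ref{prel} states three elementary lemmas, whose proofs are in the appendix.
Section \ref{formal} explains the idea. The theorem is proved in Section \ref{proof} and the corollary
in Section \ref{secappl}.

\section{Preliminaries}\label{prel}

For $x\ge0$ and $z>0$, set $\theta_x(z)=G(z/\Phi(x))$. The image of Lebesgue measure under $G$ is
$\beta(\theta)d\theta$. Hence, for $\phi\in C^2_\infty$ and $x=|v-v_*|$,
\begin{equation}\label{cv}
\cA\phi(v,v_*)=\pi\int_0^\infty L_{\theta_x(z)}\phi(v,v_*)\,dz,\qquad
\int_0^\infty\theta_x(z)^2dz=\kappa_1\Phi(x).
\end{equation}
Both identities also hold when $\Phi(x)=0$, since then $\theta_x\equiv0$.
Assumptions {\bf (A3)} and {\bf (A4$(\gamma)$)} are used only through the next lemma.

\begin{lem}\label{kernel}
Assume {\bf (A1-A2-A3-A4$(\gamma)$)} and set $\kappa=\kappa_2\kappa_3$. For all $x,y\ge0$,
\[
\Phi(x)\le2\kappa_3x^\gamma\qquad\text{and}\qquad
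xy\int_0^\infty\big(\theta_x(z)-\theta_y(z)\big)^2dz\le\kappa(x-y)^2(x^\gamma+y^\gamma).
\]
\end{lem}

Next we introduce the test functions. For $R>0$, put
\[
c_R(v,w)=\min(|v-w|^2,R^2),\qquad D_R(f,g)=\min_{Q\in\cH(f,g)}\int c_R\,dQ.
\]
Let $\cK_R$ be the set of pairs $(\phi,\psi)$ of bounded functions in $C^2_\infty$ such that, everywhere,
\[
\phi(v)+\psi(w)\le c_R(v,w),\qquad|\nabla\phi|,|\nabla\psi|\le2R,\qquad\nabla^2\phi,\nabla^2\psi\le2I.
\]
The last condition is an inequality between symmetric matrices. There is no uniform lower bound on the Hessians.

\begin{lem}\label{dual}
For $f,g\in\cP_2$, we have $D_R(f,g)=\sup_{(\phi,\psi)\in\cK_R}\big(\int\phi\,df+\int\psi\,dg\big)$.
\end{lem}

Finally, we bound the effect of a collision in two ways.

\begin{lem}\label{coll}
Let $(\phi,\psi)\in\cK_R$, $v,v_*,w,w_*\in\rd$ and $\theta,\tth\in[0,\pi]$. Write $x=|v-v_*|$ and $y=|w-w_*|$.

(i) With $\delta(v,w)=|v-w|^2-\phi(v)-\psi(w)$,
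\[
L_\theta\phi(v,v_*)+L_{\tth}\psi(w,w_*)\le\delta(v,w)+\delta(v_*,w_*)+\tfrac12\,xy\,(\theta-\tth)^2.
\]

(ii) We have $L_\theta\phi(v,v_*)\le\theta^2(Rx+x^2)$ and $L_{\tth}\psi(w,w_*)\le\tth^2(Ry+y^2)$.
\end{lem}

\section{A formal argument}\label{formal}

This section is only motivation and is not used later. Suppose that $W_2^2(f_t,g_t)$ admits smooth optimal
potentials $\phi,\psi$, and let $Q$ be an optimal plan. Formally, the time derivative of $W_2^2(f_t,g_t)$
is the integral of $\cA\phi(v,v_*)+\cA\psi(w,w_*)$ against $Q\otimes Q$.
The gap $\delta$ vanishes on the support of $Q$. So the bound of Lemma \ref{coll}(i), integrated in $z$
with the help of Lemma \ref{kernel}, would give
\[
\frac d{dt}W_2^2(f_t,g_t)\le2\pi\kappa\big[J_\gamma(f_t)+J_\gamma(g_t)\big]W_2^2(f_t,g_t).
\]

Optimal potentials, however, are not smooth and vary with time. We therefore fix one smooth pair.
Its gap is no longer zero and cannot be integrated over all $z>0$, so we use Lemma \ref{coll}(i) only for $z\le k$.
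The resulting term $2\pi k\times\text{(gap)}$ is large, but it cancels exactly in Gronwall's lemma.
For $z>k$ we use Lemma \ref{coll}(ii), which gives a small error that does not depend on the pair.

\section{Coupling the two weak formulations}\label{proof}

Throughout this section we assume {\bf (A1-A2-A3-A4$(\gamma)$)}. For $R,k>0$, the errors due to large velocities
and to grazing collisions are measured by
\[
\ell_R(v)=|v|^2\,\mathbf 1_{\{|v|>R/2\}},\qquad
\e_{k,R}(x)=\pi(Rx+x^2)\int_k^\infty\theta_x(z)^2dz.
\]
With $C=16\pi\kappa_1\kappa_3$, we also set
\[
S_R(v,w)=\pi\kappa\,c_R(v,w)+C\ell_R(v)+C\ell_R(w).
\]

\begin{prop}\label{point}
Let $(\phi,\psi)\in\cK_R$ and $h(v,w)=c_R(v,w)-\phi(v)-\psi(w)\ge0$. For all $k>0$ and $v,v_*,w,w_*\in\rd$,
with $x=|v-v_*|$ and $y=|w-w_*|$,
\begin{align*}
\cA\phi(v,v_*)+\cA\psi(w,w_*)\le{}&\pi k\big[h(v,w)+h(v_*,w_*)\big]+\e_{k,R}(x)+\e_{k,R}(y)\\
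&+(x^\gamma+y^\gamma)\big[S_R(v,w)+S_R(v_*,w_*)\big].
\end{align*}
\end{prop}

\begin{proof}
All the terms on the right are nonnegative. Let $M=\max(|v|,|v_*|,|w|,|w_*|)$.

\smallskip
\emph{Case $M\le R/2$.} At the points $(v,w)$ and $(v_*,w_*)$, the cost $c_R$ is the squared distance, so $\delta=h$ there.
In \eqref{cv}, apply Lemma \ref{coll}(i) for $z\le k$ and Lemma \ref{coll}(ii) for $z>k$. By Lemma \ref{kernel},
the left-hand side is at most
\[
\pi k\big[h(v,w)+h(v_*,w_*)\big]+\frac{\pi\kappa}2(x-y)^2(x^\gamma+y^\gamma)+\e_{k,R}(x)+\e_{k,R}(y).
\]
It remains to note that $(x-y)^2\le(|v-w|+|v_*-w_*|)^2\le2c_R(v,w)+2c_R(v_*,w_*)$.

\smallskip
\emph{Case $M>R/2$.} Now $R$, $x$ and $y$ are at most $2M$. Applying Lemma \ref{coll}(ii) for all $z$ in \eqref{cv},
and then Lemma \ref{kernel}, we bound the left-hand side by
\[
8M^2\pi\kappa_1\big(\Phi(x)+\Phi(y)\big)\le CM^2(x^\gamma+y^\gamma).
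\]
Since $M^2\le\ell_R(v)+\ell_R(w)+\ell_R(v_*)+\ell_R(w_*)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R,k>0$. Put $\lambda=2\pi k$ and
\begin{gather*}
D(t)=D_R(f_t,g_t),\qquad j(t)=J_\gamma(f_t)+J_\gamma(g_t),\qquad\tau_R(t)=\int\ell_R\,d(f_t+g_t),\\
\eta_{k,R}(t)=\iint\e_{k,R}(|v-v_*|)\big[f_t(dv)f_t(dv_*)+g_t(dv)g_t(dv_*)\big].
\end{gather*}
The function $D$ is bounded by $R^2$. It is measurable because, by Lemma \ref{dual} and \eqref{weak},
it is a supremum of continuous functions.

\smallskip
\emph{Step 1: the errors are small.} The functions $\tau_R$ are bounded uniformly in $R$ and tend to $0$ pointwise
as $R\to\infty$. Since $j$ is integrable,
\begin{equation}\label{err1}
\lim_{R\to\infty}\int_0^Tj(s)\tau_R(s)\,ds=0.
\end{equation}
By \eqref{cv} and Lemma \ref{kernel}, $\e_{k,R}(x)\to0$ as $k\to\infty$, and
$\e_{k,R}(x)\le2\pi\kappa_1\kappa_3(R+1)(x^\gamma+x^2)$. Moreover
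$\iint(|v-v_*|^\gamma+|v-v_*|^2)f_t(dv)f_t(dv_*)\le J_\gamma(f_t)+4m_2(f_t)$ is integrable in time,
and likewise for $g_t$. By dominated convergence, $\eta_{k,R}$ is integrable and, for each fixed $R$,
\begin{equation}\label{err2}
\lim_{k\to\infty}\int_0^T\eta_{k,R}(s)\,ds=0.
\end{equation}

\smallskip
\emph{Step 2: one pair of test functions.} Fix $(\phi,\psi)\in\cK_R$ and let $F(t)=\int\phi\,df_t+\int\psi\,dg_t$.
By \eqref{weak}, $F$ is absolutely continuous and, for almost every $t$ and any $Q\in\cH(f_t,g_t)$,
\[
F'(t)=\iint\big[\cA\phi(v,v_*)+\cA\psi(w,w_*)\big]\,Q(dv,dw)\,Q(dv_*,dw_*).
\]
Choose $Q$ optimal for $c_R$, so that $\int h\,dQ=D(t)-F(t)$, and apply Proposition \ref{point}.
For fixed $(v,w)$, the integral of $x^\gamma+y^\gamma$ against $Q(dv_*,dw_*)$ is at most $j(t)$.
The same holds with the two pairs exchanged. The last line of the proposition therefore contributes at most
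$2j(t)\int S_R\,dQ=2j(t)[\pi\kappa D(t)+C\tau_R(t)]$. Thus, almost everywhere,
\begin{equation}\label{key}
F'\le\lambda(D-F)+2\pi\kappa\,jD+r,\qquad\text{where }r:=2Cj\tau_R+\eta_{k,R}.
\end{equation}
The plan $Q$ does not appear in \eqref{key}, so its measurability in $t$ plays no role.

\smallskip
\emph{Step 3: all pairs.} Multiply \eqref{key} by $e^{\lambda t}$, integrate, and use $F(0)\le D(0)$. This gives
\[
e^{\lambda t}F(t)\le Y(t):=D(0)+\int_0^te^{\lambda s}\big[(\lambda+2\pi\kappa j(s))D(s)+r(s)\big]ds.
\]
The function $Y$ does not depend on $(\phi,\psi)$. By Lemma \ref{dual}, it follows that $e^{\lambda t}D(t)\le Y(t)$
for every $t$, and hence $Y'\le(\lambda+2\pi\kappa j)Y+e^{\lambda t}r$ almost everywhere.
With $E(t)=2\pi\kappa\int_0^tj(s)ds$, this yields $(e^{-\lambda t-E(t)}Y)'\le r$. Therefore
\begin{equation}\label{gron}
D(t)\le e^{-\lambda t}Y(t)\le e^{E(t)}\Big(D(0)+\int_0^Tr(s)\,ds\Big).
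\end{equation}

\smallskip
\emph{Step 4: conclusion.} We have $c_R(v,w)\le|v-w|^2\le c_R(v,w)+4\ell_R(v)+4\ell_R(w)$. Hence
$D(0)\le W_2^2(f_0,g_0)$ and $W_2^2(f_t,g_t)\le D(t)+4\tau_R(t)$. Letting $k\to\infty$ in \eqref{gron}
and using \eqref{err2}, we find
\[
W_2^2(f_t,g_t)\le4\tau_R(t)+e^{E(t)}\Big(W_2^2(f_0,g_0)+2C\int_0^Tj(s)\tau_R(s)\,ds\Big).
\]
Now let $R\to\infty$, use \eqref{err1}, and take square roots.
\end{proof}

\section{Applications}\label{secappl}

\begin{proof}[Proof of Corollary \ref{appl}]
Point (i) follows from Theorem \ref{main}, because $J_0(f)=1$ for every probability measure $f$.

For (ii), the function $|v|^\gamma\mathbf 1_{\{|v|\le1\}}$ lies in $L^{p/(p-1)}(\rd)$. H\"older's inequality then gives
$J_\gamma(f)\le1+C_{p,\gamma}\|f\|_{L^p}$, and Theorem \ref{main} applies.

In case (iii), $\theta_x=\theta_y$ for all $x,y>0$. The conclusions of Lemma \ref{kernel} thus hold with $\gamma=0$,
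$\kappa=0$, and $\kappa_3$ equal to the value of $\Phi$. The proof in Section \ref{proof} applies with $E\equiv0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kernel}]
Both claims are trivial if $x=0$, and so is the second if $y=0$. Let $x,y>0$.
The middle term of {\bf (A4$(\gamma)$)}, taken at the pair $(x,2x)$, gives
$\Phi(x)\le\kappa_3(x^\gamma+(2x)^\gamma)\le2\kappa_3x^\gamma$.

Next, let $m=\min(x,y)$ and $q=(\Phi(x)-\Phi(y))^2/(\Phi(x)+\Phi(y))$. Then $xy=m^2+m|x-y|$ and
$q\le|\Phi(x)-\Phi(y)|$. By {\bf (A3)} and then {\bf (A4$(\gamma)$)},
\begin{align*}
xy\int_0^\infty(\theta_x-\theta_y)^2dz\le\kappa_2\,xy\,q
&\le\kappa_2\big(m^2q+m|x-y||\Phi(x)-\Phi(y)|\big)\\
&\le\kappa(x-y)^2(x^\gamma+y^\gamma).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{dual}]
The supremum is at most $D_R(f,g)$, by integration of the constraint against an optimal plan.
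For the converse, by Kantorovich duality it suffices to consider bounded continuous $\phi_0,\psi_0$ with
$\phi_0(v)+\psi_0(w)\le c_R(v,w)$. Define
\[
\phi_1(v)=\inf_w\big[c_R(v,w)-\psi_0(w)\big],\qquad\psi_1(w)=\inf_v\big[c_R(v,w)-\phi_1(v)\big].
\]
These functions are bounded and satisfy the same constraint, with $\phi_1\ge\phi_0$ and $\psi_1\ge\psi_0$.
For each $w$, the function $c_R(\cdot,w)$ is $2R$-Lipschitz, and
\[
c_R(v,w)-|v|^2=\min\big(|w|^2-2v\cdot w,\ R^2-|v|^2\big)
\]
is concave in $v$. Both properties pass to infima. So $\phi_1$ is $2R$-Lipschitz and $\phi_1-|\cdot|^2$ is concave,
and the same is true of $\psi_1$.

Convolve $\phi_1$ and $\psi_1$ with the same smooth, compactly supported probability density.
This preserves the two properties. It also preserves the constraint, because $c_R(v,w)$ depends only on $v-w$.
The resulting pair is in $\cK_R$, and it converges uniformly to $(\phi_1,\psi_1)$ as the support shrinks to $\{0\}$.
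\end{proof}

\begin{proof}[Proof of Lemma \ref{coll}]
(i) Let $u=v-v_*$ and $\tu=w-w_*$, and pick a unit vector $n$ orthogonal to both.
For $\omega$ uniform on $[0,2\pi)$, the vectors
\[
\Gamma=|u|\cos\omega\;n+\sin\omega\;n\times u,\qquad\tG=|\tu|\cos\omega\;n+\sin\omega\;n\times\tu
\]
are uniform on the circles associated with $u$ and $\tu$. Write $\langle\cdot\rangle$ for the average over $\omega$.
Define $u',v',v'_*$ by \eqref{vp}, and $\tu',w',w'_*$ in the same way from $w,w_*,\tth,\tG$. We have
\[
\langle\Gamma\rangle=\langle\tG\rangle=0,\qquad
\Gamma\cdot\tG=|u||\tu|\cos^2\omega+u\cdot\tu\,\sin^2\omega\ge u\cdot\tu.
\]
As $\sin\theta\sin\tth\ge0$, it follows that $\langle u'\cdot\tu'\rangle\ge\cos(\theta-\tth)\,u\cdot\tu$.

By the parallelogram identity,
\[
|v-w|^2+|v_*-w_*|^2=\tfrac12|v+v_*-w-w_*|^2+\tfrac12|u|^2+\tfrac12|\tu|^2-u\cdot\tu.
\]
The collisions leave the first three terms on the right unchanged. Hence
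\begin{align*}
\big\langle|v'-w'|^2+|v'_*-w'_*|^2\big\rangle-|v-w|^2-|v_*-w_*|^2
&=u\cdot\tu-\langle u'\cdot\tu'\rangle\\
&\le\big(1-\cos(\theta-\tth)\big)u\cdot\tu\\
&\le\tfrac12\,xy\,(\theta-\tth)^2.
\end{align*}
Since $\phi(v')+\psi(w')\le|v'-w'|^2$ and $\phi(v'_*)+\psi(w'_*)\le|v'_*-w'_*|^2$, this proves (i).

\smallskip
(ii) The bound $\nabla^2\phi\le2I$ gives
\[
\phi(v+a)-\phi(v)+\phi(v_*-a)-\phi(v_*)\le a\cdot\big(\nabla\phi(v)-\nabla\phi(v_*)\big)+2|a|^2.
\]
Take $a=v'-v$ and average, using \eqref{jump} and $|\nabla\phi|\le2R$. We obtain
\[
L_\theta\phi(v,v_*)\le(4Rx+2x^2)\sin^2(\theta/2)\le\theta^2(Rx+x^2).
\]
The proof for $\psi$ is identical.
\end{proof}

\end{document}
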